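\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{plain}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{intro-definition}[intro]{Definition}
\newtheorem{intro-question}[intro]{Question}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
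\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathscr{O}}

\begin{document}

\title{The Failure of Going Down for $C_i$ Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a field containing $\mathbb{C}$ which is not $C_1$, although all of its finite extensions of even degree are $C_1$. It follows that, for every $i \geq 1$, property $C_i$ fails to descend along quadratic extensions of nonreal fields. The proof combines a congruence for Euler characteristics on the special fiber of a degeneration with a parity theorem for polarizations over function fields of Weil restrictions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
{\bf Going down.}
A field $K$ is \emph{$C_i$} if every form over $K$ of degree $d \geq 1$ in more than $d^i$ variables has a nontrivial zero. The least such integer $i \geq 0$ is the \emph{Diophantine dimension} of $K$. By the work of Lang and Nagata \cite{lang52, nagata}, property $C_i$ passes from a field to its algebraic extensions.

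The extension $\mathbb{C}/\mathbb{R}$ shows that the property need not pass back down, even along a finite extension. Indeed, a field which admits an ordering is not $C_i$ for any $i$. A field with no ordering is called \emph{nonreal}. The following known results suggest that orderings might be the only obstruction.

\begin{intro-theorem}\label{intro-known}
Let $K$ be a nonreal field and let $L/K$ be a finite extension.
\begin{enumerate}
\item \textup{(Artin--Schreier)} If $L$ is $C_0$, that is, algebraically closed, then so is $K$.
\item \textup{(Serre \cite{serre})} The fields $K$ and $L$ have the same cohomological dimension.
\item \textup{(Beraldo \cite{beraldo})} If $K$ is a function field of transcendence degree $i$ over $\mathbb{R}$, so that $K(\sqrt{-1})$ is $C_i$, then $K$ is $C_i$.
\end{enumerate}
\end{intro-theorem}

The third statement was conjectured by Lang \cite{lang53}. It is a special case of a general question.

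\begin{intro-question}\label{intro-question}
Let $K$ be a nonreal field. If some finite extension of $K$ is $C_i$, must $K$ be $C_i$?
\end{intro-question}

Going-down problems for $C_i$ fields were studied by Bevelacqua and Motley \cite{bm}. They treat the extensions $K(t)/K$ and $K((t))/K$, obtain partial results for algebraic extensions, and point out the connection with Lang's conjecture. Our main result answers Question \ref{intro-question} in the negative.

\begin{intro-theorem}\label{intro-main}
There exists a field $K \supset \mathbb{C}$, which admits quadratic extensions, with the following properties.
\begin{enumerate}
\item Every finite extension $L/K$ of even degree is $C_1$. Moreover, every smooth projective rationally connected variety over $L$ has a rational point.
\item There is a smooth sextic hypersurface in $\mathbb{P}^8_K$ without rational points. In particular, $K$ is not $C_1$.
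\item $K$ is $C_2$.
\end{enumerate}
\end{intro-theorem}

The sextic is a Fano variety. Hence the existence of rational points on all rationally connected varieties does not descend either. By adjoining variables, we see that $i=0$ is the only case in which Question \ref{intro-question} has a positive answer.

\begin{intro-corollary}\label{intro-cor}
For every $i \geq 1$, there exists a field containing $\mathbb{C}$ of Diophantine dimension $i+1$ which has a quadratic extension of Diophantine dimension $i$.
\end{intro-corollary}

By Theorem \ref{intro-known}(2), a counterexample for $i = 1$ must be a field of cohomological dimension one which is not $C_1$. Such fields were constructed by Ax \cite{ax} and by Colliot-Th\'el\`ene and Madore \cite{ctm}. The additional difficulty here is to make a finite extension $C_1$. This requires finding points on hypersurfaces of all degrees, with arbitrary singularities.

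\medskip
\noindent
{\bf Degenerations and Euler characteristics.}
As in Ax's example, we use Puiseux series whose denominators avoid one prime. For a field $k$ of characteristic zero and a prime $q$, let $P_q(k)$ be the algebraic closure of $k(y)$ in
\[
\bigcup_{q \nmid n} k((y^{1/n})).
\]
The arithmetic of $P_q(k)$ is sensitive to the following condition on $k$. It is a mod $p$ form of the relation between indices and Euler characteristics studied by Esnault, Levine and Wittenberg \cite{elw, wittenberg}.

\begin{intro-definition}\label{intro-defn}
Let $p$ be a prime. A field $k$ has \emph{property $(E_p)$} if every smooth projective $k$-variety $Y$ with $\chi(Y, \cO_Y)$ prime to $p$ has a rational point.
\end{intro-definition}

We call a smooth projective variety $X$ \emph{$\cO$-acyclic} if it is geometrically connected and $H^j(X, \cO_X) = 0$ for all $j > 0$.

\begin{intro-theorem}\label{intro-puiseux}
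Let $p \neq q$ be primes, and let $k$ be a field of characteristic zero with property $(E_p)$. Then every $\cO$-acyclic variety over $P_q(k)$ has a rational point. In particular, $P_q(k)$ is $C_1$.
\end{intro-theorem}

The model for this statement is the existence of rational points on $\cO$-acyclic varieties over $\mathbb{C}((y))$, which follows from the holomorphic Lefschetz formula; see \cite{ct}. We use a periodicity argument modulo $p$ on the whole special fiber of a degeneration. Singular hypersurfaces are then handled by a theorem of Hogadi and Xu \cite{hx}.

\medskip
\noindent
{\bf Weil restrictions and polarizations.}
The field in Theorem \ref{intro-main} is $P_3(k)$, where $k$ is provided by the next result.

\begin{intro-theorem}\label{intro-residue}
There exist a $C_1$ field $k \supset \mathbb{C}$, whose absolute Galois group is a pro-$2$ group, and a smooth projective curve $C$ of genus two over $k$ such that:
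\begin{enumerate}
\item $C(k) = \emptyset$; and
\item every quadratic extension of $k$ has property $(E_2)$.
\end{enumerate}
\end{intro-theorem}

Since $\chi(C, \cO_C) = -1$, the field $k$ itself does not have property $(E_2)$.

We build $k$ as a tower of function fields, following Merkurjev \cite{merkurjev}. The idea of adjoining generic points of Weil restrictions, in order to create points over extensions while keeping control of a curve over the ground field, comes from Srinivasan's construction of a virtually ample field that is not ample \cite{srinivasan}. In our setting the obstruction on $C$ must also survive all extensions of odd degree, and one cannot adjoin points to arbitrary Weil restrictions; see Remark \ref{rmk pac}.

The obstruction that we preserve is that the principal polarization of the Jacobian of $C$ does not come from a line bundle over the ground field, a phenomenon studied by Poonen and Stoll \cite{ps}. The central step, Proposition \ref{prop weil}, shows that this obstruction persists over the function field of the Weil restriction of any variety with odd Euler characteristic.

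\section{Preliminaries}

From now on, all fields have characteristic zero. A variety is an integral separated scheme of finite type over a field. Rationally connected varieties are geometrically integral by convention. We write $\overline{k}$ for an algebraic closure of $k$.

\subsection{$C_i$ fields and rational connectedness}

A form is \emph{anisotropic} if it has no nontrivial zero. We use two standard facts about $C_i$ fields.

\begin{theorem}[{\cite{lang52, nagata}}]\label{thm lang}
If $K$ is $C_i$ and $L/K$ has transcendence degree $j$, then $L$ is $C_{i+j}$.
\end{theorem}

\begin{lemma}\label{lem variable}
If $K$ has an anisotropic form $\Phi$ of degree $d$ in $N$ variables, then $K(t)$ has an anisotropic form of degree $d$ in $dN$ variables.
\end{lemma}

\begin{proof}
For a nonzero vector $x \in K(t)^N$, the $t$-adic valuation of $\Phi(x)$ is $d$ times the least valuation of a coordinate of $x$. Hence the nonzero terms of $\sum_{j=0}^{d-1} t^j \Phi(x_j)$ have distinct valuations and cannot cancel.
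\end{proof}

Smooth Fano varieties are rationally connected, and smooth projective rationally connected varieties are $\cO$-acyclic \cite[IV.3 and V.2]{kollar96}. The following theorem connects these varieties with singular hypersurfaces.

\begin{theorem}[{\cite[Theorem 1.2]{hx}}]\label{thm hx}
Let $\mathcal{X} \rightarrow B$ be a dominant projective morphism from a $k$-variety to a smooth curve, with smooth and rationally connected generic fiber. Then the fiber over any point of $B(k)$ contains a rationally connected closed $k$-subvariety.
\end{theorem}

\begin{corollary}\label{cor hx}
If every smooth projective rationally connected variety over $k$ has a rational point, then $k$ is $C_1$.
\end{corollary}

\begin{proof}
Let $\Phi$ be a nonzero form of degree $d$ in $N > d$ variables. We may assume that $d \geq 2$. Choose a nonsingular form $\Psi$ of degree $d$ which is not proportional to $\Phi$, and apply Theorem \ref{thm hx} to the family $\{\Phi + \lambda \Psi = 0\} \rightarrow \mathbb{A}^1$. The hypersurface $\{\Phi = 0\}$ contains a rationally connected subvariety. A resolution of this subvariety has a rational point.
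\end{proof}

\subsection{Euler characteristics modulo $p$}

For a scheme $V$ of finite type over $k$, let $G_0(V)$ be the Grothendieck group of coherent sheaves. The first lemma is the d\'evissage argument of \cite{elw}.

\begin{lemma}\label{lem devissage}
Suppose that $k$ has property $(E_p)$. If $V$ is a projective $k$-scheme with $V(k) = \emptyset$, then $p$ divides $\chi(V, \mathscr{F})$ for every coherent sheaf $\mathscr{F}$ on $V$.
\end{lemma}

\begin{proof}
We induct on the dimension of the support of $\mathscr{F}$. Modulo classes with smaller-dimensional support, $[\mathscr{F}]$ is a sum of classes $[\cO_W]$, where $W$ runs over the top-dimensional components of the support. If $\rho \colon Y \rightarrow W$ is a projective resolution, then $[\cO_W]$ agrees with $\sum (-1)^j [R^j \rho_* \cO_Y]$ modulo such classes. Finally, $Y(k) = \emptyset$, so $p$ divides $\chi(Y, \cO_Y)$.
\end{proof}

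\begin{lemma}\label{lem periodic}
Suppose that $k$ has property $(E_p)$. Let $V$ be a projective $k$-scheme, let $A \subset V$ be a closed subscheme with $A(k) = \emptyset$, and set $U = V \setminus A$. Let $\mathscr{G}_0, \mathscr{G}_1, \ldots$ be coherent sheaves on $V$. Assume that there is a line bundle $\mathscr{H}$ on $U$ with
\[
\mathscr{G}_j|_U \simeq \mathscr{G}_0|_U \otimes \mathscr{H}^{\otimes j} \qquad \text{for all } j \geq 0.
\]
Then $\chi(V, \mathscr{G}_{p^m}) \equiv \chi(V, \mathscr{G}_0) \pmod p$ for all $m \gg 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem devissage} and the exact sequence $G_0(A) \rightarrow G_0(V) \rightarrow G_0(U) \rightarrow 0$, the Euler characteristic modulo $p$ factors through $G_0(U)/p$. Let $h$ be the endomorphism of $G_0(U)/p$ given by tensoring with $\mathscr{H}$. The operator $h - 1$ lowers the filtration by dimension of support, so it is nilpotent. Hence $h^{p^m} - 1 = (h-1)^{p^m} = 0$ for $m \gg 0$.
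\end{proof}

To compute the Euler characteristics to which this lemma will be applied, we need the following case of a theorem of Koll\'ar.

\begin{theorem}[{\cite[Theorem 7.1]{kollar86}}]\label{thm kollar}
Let $f \colon \mathcal{W} \rightarrow B$ be a dominant projective morphism from a variety with rational singularities to a smooth curve. If the generic fiber is $\cO$-acyclic, then $R^j f_* \cO_{\mathcal{W}} = 0$ for all $j > 0$.
\end{theorem}

The reference treats morphisms from smooth complex projective varieties. The version above follows by compactifying, resolving singularities, and changing the ground field.

\subsection{Puiseux fields}

Write $\mathbb{Z}_{(q)} \subset \mathbb{Q}$ for the group of fractions with denominator prime to $q$. The field $P_q(k)$ carries the $y$-adic valuation $\nu$, with residue field $k$ and value group $\mathbb{Z}_{(q)}$. It is henselian, since it is algebraically closed in a directed union of complete fields.

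\begin{lemma}\label{lem even extension}
Suppose that $q$ is odd and that $\Gal(\overline{k}/k)$ is a pro-$2$ group. Then every finite extension $L/P_q(k)$ of even degree contains $P_q(k')$ for some quadratic extension $k'/k$. Moreover, $P_q(k')$ is a quadratic extension of $P_q(k)$ for every such $k'$.
\end{lemma}

\begin{proof}
Let $k' = k(\sqrt{a})$ be a quadratic extension. A series over $k'$ can be written as $\alpha + \beta \sqrt{a}$, where $\alpha$ and $\beta$ are series over $k$. If it is algebraic over $k'(y)$, then so is its conjugate, and hence so are $\alpha$ and $\beta$. Thus $P_q(k') = P_q(k)(\sqrt{a})$.

Since $P_q(k)$ is henselian of residue characteristic zero, the degree of $L$ is the product of its ramification index and its residue degree. The ramification index is a power of $q$, because $\mathbb{Q}/\mathbb{Z}_{(q)}$ is a $q$-primary group. Therefore the residue field of $L$ is a proper extension of $k$. A proper open subgroup of a pro-$2$ group lies in an open subgroup of index two, so this residue field contains a quadratic extension $k(\sqrt{a})$. By Hensel's lemma, $\sqrt{a} \in L$.
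\end{proof}

\section{Rational points over Puiseux fields}

This section proves Theorem \ref{intro-puiseux}. Fix a field $k$, a prime $q$, and an $\cO$-acyclic variety $X$ over $P_q(k)$. Property $(E_p)$ is used only in the last step.

\subsection{The model}\label{subsection model}

The variety $X$ descends to a finite extension $M$ of $k(y)$ contained in $k((y^{1/n_0}))$, for some $n_0$ prime to $q$. We may assume that $y^{1/n_0} \in M$. Replacing $y$ by $y^{1/n_0}$ does not change $P_q(k)$, so we may assume that $M \subset k((y))$. Then $M$ is the function field of a smooth affine curve $B$ with a point $b \in B(k)$ at which $y$ is a uniformizer. After shrinking $B$, the function $y$ is regular and vanishes only at $b$.

By resolution of singularities, there is a smooth $k$-variety $\mathcal{X}$, projective over $B$, whose generic fiber is the chosen model of $X$ over $M$, and such that
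\[
\dv(y) = \sum N_i E_i
\]
has simple normal crossings support. Let $n$ be the product of those $N_i$ which are prime to $q$, and put $s = y^{1/n}$. Adjoining $s$ to $\cO(B)$ gives a smooth affine curve $B'$ with $\cO(B')/(s) = k$. Let $\mathcal{Y}$ be the normalization of $\mathcal{X} \times_B B'$, with projection $\pi \colon \mathcal{Y} \rightarrow \mathcal{X}$. Set
\[
F = \dv(s) \subset \mathcal{Y}, \qquad A = \pi^{-1}\Big( \bigcup_{q \nmid N_i} E_i \Big)_{\mathrm{red}}.
\]
Thus $F$ is a projective $k$-scheme and $A$ is a closed subscheme of $F$.

\begin{lemma}\label{lem lift}
If $A(k) \neq \emptyset$, then $X$ has a rational point.
\end{lemma}

\begin{proof}
Let $x' \in A(k)$ and $x = \pi(x')$. After renumbering the $E_i$, there is a regular system of parameters $z_1, \ldots, z_m$ at $x$ such that
\[
y = \epsilon \, z_1^{N_1} \cdots z_r^{N_r},
\]
where $\epsilon$ is a unit and $q \nmid N_1$. The integer $g = \gcd(N_1, \ldots, N_r)$ divides $N_1$, and hence divides $n$. In the function field of $\mathcal{Y}$ we have
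\[
\epsilon = \Big( s^{n/g} \prod_{j \leq r} z_j^{-N_j/g} \Big)^{g}.
\]
Since $\mathcal{Y}$ is normal, the function in parentheses is regular at $x'$. It follows that $\epsilon(x)$ is a $g$th power in $k^\times$. We may therefore choose $c_1, \ldots, c_r \in k^\times$ with $\epsilon(x) \prod c_j^{N_j} = 1$. Since $q \nmid N_1$, we may also choose positive integers $a_1, \ldots, a_r$ such that $e = \sum a_j N_j$ is prime to $q$.

Consider the arc $\widehat{\cO}_{\mathcal{X},x} = k[[z_1, \ldots, z_m]] \rightarrow k[[\tau]]$ given by
\[
z_j \mapsto c_j \tau^{a_j} \quad (j \leq r), \qquad z_j \mapsto 0 \quad (j > r).
\]
It sends $y$ to an element of $\tau^e(1 + \tau k[[\tau]])$, which is the $e$th power of a uniformizer. Identifying this uniformizer with $y^{1/e}$, we obtain an $M$-morphism from $\operatorname{Spec} k((y^{1/e}))$ to the generic fiber of $\mathcal{X}$.

The map $(z_1, \ldots, z_m)$ is \'etale at $x$, and it sends the arc into an algebraic curve in $\mathbb{A}^m$. Hence the coordinates of the point just constructed are algebraic over $k(y)$. As $q \nmid e$, they lie in $P_q(k)$.
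\end{proof}

\subsection{Proof of the existence theorem}

For $j \geq 0$, consider the ideal sheaves and quotients
\[
\mathscr{L}_j = \cO_{\mathcal{Y}}\big( - \lceil jF/q \rceil \big), \qquad \mathscr{G}_j = \mathscr{L}_j / \mathscr{L}_{j+1}.
\]
We have $s \mathscr{L}_j = \mathscr{L}_{j+q} \subset \mathscr{L}_{j+1}$, so $\mathscr{G}_j$ is a coherent sheaf on $F$.

\begin{lemma}\label{lem chi}
We have $\chi(F, \mathscr{G}_j) = 1$ if $q$ divides $j$, and $\chi(F, \mathscr{G}_j) = 0$ otherwise.
\end{lemma}

\begin{proof}
Let $\rho \colon \mathcal{W} \rightarrow \mathcal{Y}$ be the normalization of $\mathcal{Y}$ in $k(\mathcal{Y})(s^{1/q})$. For $h \in k(\mathcal{Y})^\times$, the function $s^{-j/q} h$ is regular exactly when its $q$th power is, that is, when $\dv(h) \geq \lceil jF/q \rceil$. Decomposing under the action of the group scheme $\mu_q$ gives
\begin{equation}\label{eqn decomposition}
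\rho_* \cO_{\mathcal{W}} = \bigoplus_{j=0}^{q-1} s^{-j/q} \mathscr{L}_j.
\end{equation}

The variety $\mathcal{W}$ is the normalized cyclic cover of $\mathcal{X}$ obtained by extracting an $nq$th root of $y$. Since $\dv(y)$ has normal crossings support, $\mathcal{W}$ has quotient singularities \cite[\S 3]{ev}, and these are rational \cite[Proposition 5.15]{km}. Moreover, $\mathcal{W}$ is projective over the smooth affine curve obtained by adjoining $s^{1/q}$ to $\cO(B')$, with $\cO$-acyclic generic fiber. By Theorem \ref{thm kollar}, the sheaf $\cO_{\mathcal{W}}$ has no higher cohomology. By \eqref{eqn decomposition} and the isomorphisms $\mathscr{L}_j \simeq \mathscr{L}_{j+q}$, the same holds for every $\mathscr{L}_j$.

Next, $H^0(\mathcal{Y}, \cO_{\mathcal{Y}}) = \cO(B')$. A function on $B'$ which vanishes to order $a$ at $s = 0$ is a section of $\mathscr{L}_j$ if and only if $a \geq j/q$. Therefore $H^0(\mathcal{Y}, \mathscr{L}_j) = s^{\lceil j/q \rceil} \cO(B')$, and
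\[
\chi(F, \mathscr{G}_j) = \Big\lceil \frac{j+1}{q} \Big\rceil - \Big\lceil \frac{j}{q} \Big\rceil. \qedhere
\]
\end{proof}

\begin{theorem}[{$=$ Theorem \ref{intro-puiseux}}]\label{thm puiseux}
Let $p \neq q$ be primes, and suppose that $k$ has property $(E_p)$. Then every $\cO$-acyclic variety $X$ over $P_q(k)$ has a rational point, and $P_q(k)$ is $C_1$.
\end{theorem}

\begin{proof}
We use the model of \S \ref{subsection model}. By Lemma \ref{lem lift}, it is enough to show that $A(k) \neq \emptyset$.

On the complement in $\mathcal{X}$ of the components $E_i$ with $q \nmid N_i$, we can write $\dv(y) = qD'$ for a Cartier divisor $D'$. Thus $nF = q \pi^* D'$ on $\mathcal{Y} \setminus A$. Choose integers $\alpha, \beta$ with $\alpha n + \beta q = 1$. Then $D = \alpha \pi^* D' + \beta F$ is a Cartier divisor on $\mathcal{Y} \setminus A$ with $qD = F$. On this open set we therefore have $\mathscr{L}_j = \cO(-jD)$, and
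\[
\mathscr{G}_j \simeq \mathscr{G}_0 \otimes \cO(-D)^{\otimes j}.
\]

If $A(k)$ were empty, Lemma \ref{lem periodic} would give $\chi(F, \mathscr{G}_{p^m}) \equiv \chi(F, \mathscr{G}_0) \pmod p$ for large $m$. By Lemma \ref{lem chi}, the left side is $0$ and the right side is $1$. Hence $X$ has a rational point. The last assertion follows from Corollary \ref{cor hx}.
\end{proof}

\section{The residue field}

\subsection{Polarizations and even fields}\label{subsection even}

Let $a_0, \ldots, a_6, t$ be independent variables, and set
\[
F_0 = \mathbb{C}(a_0, \ldots, a_6), \qquad k_0 = F_0(t), \qquad f(u,v) = \sum_{j=0}^{6} a_j u^j v^{6-j}.
\]
Let $C$ be the genus two curve over $k_0$ defined in $\mathbb{P}(1,1,3)$ by
\begin{equation}\label{eqn curve}
w^2 = t f(u,v).
\end{equation}
Let $J$ be its Jacobian, and let $\theta$ be the class of the principal polarization.

The Galois group of $f$ is $S_6$. A hyperelliptic Jacobian with this Galois group has geometric endomorphism ring $\mathbb{Z}$ \cite{zarhin}. Consequently,
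\[
\NS(J_{\overline{k}}) = \mathbb{Z}\theta
\]
for every extension $k/k_0$. The Galois action on this group is trivial, since $\theta$ is its unique ample generator. By the \emph{class} of a line bundle on $J_k$ we mean its image in $\mathbb{Z}\theta$.

\begin{definition}
An extension field $k$ of $k_0$ is \emph{even} if the class of every line bundle on $J_k$ lies in $2\mathbb{Z}\theta$.
\end{definition}

\begin{lemma}\label{lem basic}
The following statements hold.
\begin{enumerate}
\item If $k$ is even, then $C(k) = \emptyset$.
\item A finite extension of odd degree of an even field is even.
\item A directed union of even fields is even.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $C(k)$ defines an embedding $C_k \hookrightarrow J_k$ whose image has class $\theta$. This proves (1). If $k_1/k$ is finite and a line bundle on $J_{k_1}$ has class $e\theta$, then its norm to $J_k$ has class $[k_1 : k]e\theta$. This proves (2). Finally, a line bundle over a directed union is defined over one of the fields in the union.
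\end{proof}

The next lemma is a form of the classical fact that the generic curve of genus two has no rational divisor class of odd degree. The twist by $t$ allows a short proof.

\begin{lemma}\label{lem k0}
The field $k_0$ is even.
\end{lemma}

\begin{proof}
Let $J_0$ be the Jacobian of the curve $w^2 = f(u,v)$ over $F_0$, and let $\tau^2 = t$. Rescaling $w$ by $\tau$ identifies $J$ with $J_0$ over $F_0(\tau)$. The automorphism $\tau \mapsto -\tau$ changes this identification by $[-1]$.

Suppose that $J$ has a line bundle of class $e\theta$, with $e$ odd. It defines a rational map $\varphi$ from the $\tau$-line over $F_0$ to the component $\Pic^{e\theta}_{J_0}$ of the Picard scheme, and
\[
\varphi(-\tau) = [-1]^* \varphi(\tau).
\]
The target is a torsor under an abelian variety, so $\varphi$ is constant. We obtain a symmetric line bundle of class $e\theta$ on $(J_0)_{\overline{F}_0}$ whose isomorphism class is Galois invariant.

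A symmetric line bundle of class $e\theta$ canonically determines a quadratic form $Q \colon J_0[2] \rightarrow \mathbb{F}_2$, whose polar form is $e$ times the Weil pairing $\langle\, , \rangle$; see \cite[\S 2]{mumford66}. Since $e$ is odd, the polar form is $\langle\, , \rangle$. The Galois group acts on $J_0[2]$ through the full group $S_6 \simeq \mathrm{Sp}_4(\mathbb{F}_2)$, and it preserves $Q$. For the transvection along a vector $\xi \neq 0$, we have
\[
Q\big(x + \langle x, \xi \rangle \xi\big) = Q(x) + \langle x, \xi \rangle \big( Q(\xi) + 1 \big).
\]
Thus $Q(\xi) = 1$ for all $\xi \neq 0$. This is impossible, because $Q$ is additive on a plane which is isotropic for $\langle\, , \rangle$.
\end{proof}

\subsection{Function fields of Weil restrictions}

We now show that two kinds of function fields preserve evenness. Both arguments begin with the same observation. Let $Z$ be a smooth projective geometrically integral $k$-variety, and consider a line bundle of class $e\theta$ on $J_{k(Z)}$. By taking the closure of a divisor, we extend it to a line bundle $\mathscr{M}$ on $Z \times J_k$. After twisting by a line bundle from $Z$, we may assume that
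\begin{equation}\label{eqn normalized}
\mathscr{M}|_{Z \times \{0\}} \simeq \cO_Z.
\end{equation}
Since $Z$ is geometrically connected, the restriction of $\mathscr{M}$ to $\{z\} \times J_{\overline{k}}$ has class $e\theta$ for every $z \in Z(\overline{k})$.

\begin{lemma}\label{lem rc}
If $k$ is even and $Z$ is a smooth projective rationally connected $k$-variety, then $k(Z)$ is even.
\end{lemma}

\begin{proof}
Let $\mathscr{M}$ be as above. Since $H^1(Z, \cO_Z) = 0$, the Picard scheme of $Z$ is discrete. By \eqref{eqn normalized}, the bundle $\mathscr{M}$ is trivial on every fiber of $Z \times J_k \rightarrow J_k$. The seesaw principle shows that it is the pullback of a line bundle on $J_k$. That bundle has class $e\theta$, so $e$ is even.
\end{proof}

\begin{proposition}\label{prop weil}
Let $k$ be an even field and let $k'/k$ be a quadratic extension. Let $Y$ be a smooth projective geometrically integral $k'$-variety such that $\chi(Y, \cO_Y)$ is odd, and let $Z = \Res_{k'/k} Y$ be its Weil restriction. Then $k(Z)$ is even.
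\end{proposition}

\begin{proof}
Let $\mathscr{M}$ be as above, and let $\mathrm{pr}$ denote any projection to the Jacobian. The line bundle
\[
\mathscr{D} = \det R\mathrm{pr}_* \mathscr{M}
\]
is defined over $k$, so its class lies in $2\mathbb{Z}\theta$. We will show that this class is congruent to $e\theta$ modulo $2\mathbb{Z}\theta$.

Write $\overline{J} = J_{\overline{k}}$ and $\chi = \chi(Y, \cO_Y)$. We have $Z_{\overline{k}} = Y_1 \times Y_2$, where $Y_1$ and $Y_2$ are the base changes of $Y$ along the two $k$-embeddings $k' \hookrightarrow \overline{k}$. Choose a point $(y_1, y_2) \in Z(\overline{k})$ and, suppressing pullbacks from the notation, define
\[
\mathscr{N} = \mathscr{M}|_{\{y_1\} \times \{y_2\} \times \overline{J}}, \qquad
\mathscr{Q}_1 = \mathscr{M}|_{Y_1 \times \{y_2\} \times \overline{J}} \otimes \mathscr{N}^{-1}, \qquad
\mathscr{Q}_2 = \mathscr{M}|_{\{y_1\} \times Y_2 \times \overline{J}} \otimes \mathscr{N}^{-1}.
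\]
The bundle $\mathscr{Q}_i$ on $Y_i \times \overline{J}$ is trivial along $\{y_i\} \times \overline{J}$ and along $Y_i \times \{0\}$. Hence $\mathscr{M}$ and $\mathscr{Q}_1 \otimes \mathscr{Q}_2 \otimes \mathscr{N}$ agree on the three coordinate faces of $Y_1 \times Y_2 \times \overline{J}$ through $(y_1, y_2, 0)$. By the theorem of the cube \cite[\S 6]{mumford70}, over $\overline{k}$ we have
\begin{equation}\label{eqn cube}
\mathscr{M} \simeq \mathscr{Q}_1 \otimes \mathscr{Q}_2 \otimes \mathscr{N}.
\end{equation}

Let $\mathscr{E}_i = R\mathrm{pr}_* \mathscr{Q}_i$. This is a perfect complex on $\overline{J}$. Its derived fiber at $0$ is $R\Gamma(Y_i, \cO_{Y_i})$, so it has rank $\chi$. Let $\delta_i \in \mathbb{Z}\theta$ be the class of $\det \mathscr{E}_i$. The K\"unneth formula applied to \eqref{eqn cube} gives
\[
(R\mathrm{pr}_* \mathscr{M})_{\overline{k}} \simeq \mathscr{E}_1 \otimes^{L} \mathscr{E}_2 \otimes \mathscr{N}.
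\]
Taking determinants, we find that the class of $\mathscr{D}$ is
\begin{equation}\label{eqn class}
\chi^2 e\theta + \chi(\delta_1 + \delta_2).
\end{equation}

We claim that $\delta_1 = \delta_2$. First, these classes do not depend on the base point. Indeed, by \eqref{eqn cube}, passing to another point $(y_1', y_2')$ replaces $\mathscr{Q}_i$ by
\[
\mathscr{Q}_i \otimes \big( \mathscr{Q}_i|_{\{y_i'\} \times \overline{J}} \big)^{-1}.
\]
The second factor is algebraically trivial, because $Y_i$ is connected. Hence $\delta_i$ is unchanged.

Now let $\sigma \in \Gal(\overline{k}/k)$ act nontrivially on $k'$. It interchanges the two factors of $Z_{\overline{k}}$, and it preserves $\mathscr{M}$, which is defined over $k$. It therefore carries the bundle $\mathscr{Q}_1$ attached to $(y_1, y_2)$ to the bundle $\mathscr{Q}_2$ attached to $\sigma(y_1, y_2)$. Thus $\sigma(\delta_1) = \delta_2$. As the Galois action on $\mathbb{Z}\theta$ is trivial, the claim follows.

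Since $\chi$ is odd, the class \eqref{eqn class} is congruent to $e\theta$ modulo $2\mathbb{Z}\theta$. We conclude that $e$ is even.
\end{proof}

\subsection{The tower}

Call a field \emph{$2$-special} if all of its finite extensions have degree a power of $2$. Equivalently, its absolute Galois group is a pro-$2$ group. Every even field has an algebraic extension which is even and $2$-special. Indeed, the fixed field of a Sylow $2$-subgroup of the absolute Galois group is a directed union of extensions of odd degree, so Lemma \ref{lem basic} applies.

\begin{theorem}[{$\Rightarrow$ Theorem \ref{intro-residue}}]\label{thm residue}
There exists an even, $2$-special, $C_1$ field $k \supset k_0$ such that every quadratic extension of $k$ has property $(E_2)$. In particular, $C(k) = \emptyset$.
\end{theorem}

\begin{proof}
We construct a chain $k_1 \subset k_2 \subset \cdots$ of even $2$-special fields. By Lemma \ref{lem k0}, we may take $k_1$ to be an algebraic extension of $k_0$.

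Given $k_i$, let $\mathcal{Z}_i$ be a set of representatives for the isomorphism classes of $k_i$-varieties of the following two types:
\begin{enumerate}
\item[(a)] smooth projective rationally connected varieties;
\item[(b)] Weil restrictions $\Res_{k_i'/k_i} Y$, where $k_i'/k_i$ is quadratic and $Y$ is smooth, projective and geometrically integral over $k_i'$, with $\chi(Y, \cO_Y)$ odd.
\end{enumerate}
All of these varieties are geometrically integral. Both types are preserved by base change to an extension field in which $k_i$ is algebraically closed. Applying Lemma \ref{lem rc} and Proposition \ref{prop weil} one factor at a time, we see that the field
\[
k_i\Big( \prod_{Z \in S} Z \Big)
\]
is even for every finite subset $S \subset \mathcal{Z}_i$. The directed union of these fields is even as well. Let $k_{i+1}$ be an even $2$-special extension of this union. Every member of $\mathcal{Z}_i$ has a $k_{i+1}$-point.

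Set $k = \bigcup k_i$. This field is even, so $C(k) = \emptyset$ by Lemma \ref{lem basic}. An irreducible polynomial over $k$ is defined and irreducible over some $k_i$, so $k$ is $2$-special. A smooth projective rationally connected $k$-variety descends to some $k_i$, and hence has a $k$-point. By Corollary \ref{cor hx}, the field $k$ is $C_1$.

It remains to check $(E_2)$ for a quadratic extension $k' = k(\sqrt{a})$. Let $Y$ be a smooth projective $k'$-variety with $\chi(Y, \cO_Y)$ odd. For large $i$, we have $a \in k_i$, and $Y$ descends to a smooth projective variety $Y_0$ over $k_i' = k_i(\sqrt{a})$. The degree of the field $H^0(Y_0, \cO_{Y_0})$ over $k_i'$ divides $\chi(Y_0, \cO_{Y_0})$ and is a power of $2$. It is therefore $1$, so $Y_0$ is geometrically integral. Thus $\Res_{k_i'/k_i} Y_0$ is of type (b), and
\[
Y(k') = Y_0(k \otimes_{k_i} k_i') = \big( \Res_{k_i'/k_i} Y_0 \big)(k) \neq \emptyset. \qedhere
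\]
\end{proof}

\begin{remark}[{\bf The parity condition}]\label{rmk pac}
One cannot arrange in Theorem \ref{thm residue} that all geometrically integral varieties over a quadratic extension $k'$ have rational points. In that case $H^1(k', J) = 0$, so $H^1(k, J)$ would be killed by $2$. This group is also $2$-divisible, because $k$ has cohomological dimension at most one. It would therefore vanish. The torsor $\Pic^{\theta}_J$ would then have a $k$-point, and $k$ would not be even.
\end{remark}

\section{Applications}

\subsection{Proof of the main theorem}

Let $k$ be the field of Theorem \ref{thm residue}, and set $K = P_3(k)$. With $f$ and $t$ as in \S \ref{subsection even}, consider the ternary sextic
\[
g(u,v,z) = z^6 - t f(u,v).
\]

\begin{theorem}[{$\Rightarrow$ Theorem \ref{intro-main}}]\label{thm main}
The field $K$ contains $\mathbb{C}$ and admits quadratic extensions. Moreover:
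\begin{enumerate}
\item If $L/K$ is a finite extension of even degree, then every $\cO$-acyclic variety over $L$ has a rational point. In particular, every smooth projective rationally connected variety over $L$ has a rational point, and $L$ is $C_1$.
\item The sextic form in nine variables
\[
\Phi = g(u_0, v_0, z_0) + y \, g(u_1, v_1, z_1) + y^2 g(u_2, v_2, z_2)
\]
is nonsingular and anisotropic over $K$.
\item $K$ is $C_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $C(k) = \emptyset$, the element $t f(1,0)$ is not a square in $k$. Hence $k$ has a quadratic extension, and so does $K$ by Lemma \ref{lem even extension}.

Let $L/K$ have even degree. By Lemma \ref{lem even extension}, it is a finite extension of $K' = P_3(k')$ for some quadratic extension $k'/k$. The field $k'$ has property $(E_2)$. If $X$ is an $\cO$-acyclic variety over $L$, then $\Res_{L/K'} X$ is $\cO$-acyclic by the K\"unneth formula. It has a $K'$-point by Theorem \ref{thm puiseux}, applied with $(p,q) = (2,3)$. Therefore $X(L) \neq \emptyset$. Together with Corollary \ref{cor hx}, this proves (1).

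We turn to (2). The form $g$ is nonsingular because $f$ has distinct roots. The three summands of $\Phi$ involve disjoint sets of variables, so $\Phi$ is nonsingular too.

The form $g$ is anisotropic over $k$. Indeed, a nontrivial zero $(u,v,z)$ would have $(u,v) \neq (0,0)$, and then $(u : v : z^3)$ would be a $k$-point of the curve \eqref{eqn curve}. Now let $x \in K^3$ be nonzero, and let $\gamma \in \mathbb{Z}_{(3)}$ be the least valuation of its coordinates. The vector $y^{-\gamma} x$ has nonzero reduction in $k^3$, so
\[
\nu\big( g(x) \big) = 6\gamma \in 3\mathbb{Z}_{(3)}.
\]
Hence, for $j = 0, 1, 2$, the summand $y^j g(u_j, v_j, z_j)$ vanishes only when $(u_j, v_j, z_j) = 0$, and otherwise has valuation in $j + 3\mathbb{Z}_{(3)}$. These three cosets are distinct. No cancellation can occur, so $\Phi$ is anisotropic.

Finally, $K$ is algebraic over $k(y)$ and $k$ is $C_1$. Statement (3) follows from Theorem \ref{thm lang}.
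\end{proof}

\subsection{Higher Diophantine dimension}

\begin{corollary}[{$=$ Corollary \ref{intro-cor}}]
For every $i \geq 1$, there exists a field containing $\mathbb{C}$ of Diophantine dimension $i+1$ which has a quadratic extension of Diophantine dimension $i$.
\end{corollary}

\begin{proof}
Let $K$ be as in Theorem \ref{thm main}, and let $K' = P_3(k')$ for a quadratic extension $k'/k$. Set
\[
K_i = K(t_1, \ldots, t_{i-1}), \qquad K_i' = K'(t_1, \ldots, t_{i-1}).
\]
By Theorems \ref{thm main} and \ref{thm lang}, the field $K_i$ is $C_{i+1}$ and its quadratic extension $K_i'$ is $C_i$.

Applying Lemma \ref{lem variable} repeatedly to $\Phi$, we obtain an anisotropic sextic form over $K_i$ in $9 \cdot 6^{i-1} > 6^i$ variables. Thus $K_i$ is not $C_i$. Similarly, the form $x_0^3 + y x_1^3 + y^2 x_2^3$ is anisotropic over $K'$, by comparison of valuations. It gives an anisotropic cubic form over $K_i'$ in $3^i$ variables, so $K_i'$ is not $C_{i-1}$.
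\end{proof}

\begin{remark}[{\bf Remaining questions}]
Our construction is tied to the prime $2$, since twice a polarization always comes from a line bundle over the ground field. We do not know whether property $C_i$ descends along extensions of odd degree. We also do not know whether the Diophantine dimension of a nonreal field can drop by more than one in a finite extension.
\end{remark}

\end{document}
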